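\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand\rr{\mathbb{R}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\numberwithin{equation}{section}

\begin{document}
\title[Optimal stability of the positive mass theorem]{Optimal stability of the positive mass theorem for hypersurfaces of Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang and Lee showed that an asymptotically flat graph in $\rr^{n+1}$ with nonnegative scalar curvature and small mass $m$ is close to a hyperplane in flat distance, under conditions on its level sets and, for $n=3,4$, on its asymptotics. We remove these conditions and obtain the optimal rate, $\sqrt m\,\rho^{(n+4)/2}$ in a ball of radius $\rho$, for every $n\ge3$. The main step is a sharp bound for the total variation of a power of the slope in terms of the mass. It contains the Penrose inequality for graphs, and equality characterizes the Schwarzschild graph. We also prove varifold convergence and pointed intrinsic flat convergence, and we extend the flat estimate to the outermost sheet of a hypersurface that is graphical only near infinity.
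\end{abstract}
\maketitle

\section{Introduction}

Among complete asymptotically flat manifolds of nonnegative scalar curvature, Euclidean space is the unique minimizer of the ADM mass. The stability problem asks in what sense, and at what rate, a manifold of small mass approaches this minimizer. Since a thin well of any depth can be added at almost no cost in mass, only weak notions of closeness can be expected. G.~Huisken and T.~Ilmanen \cite{HI} proposed Gromov--Hausdorff convergence after removing a set of small perimeter. D.~Lee and C.~Sormani \cite{LS} proposed the intrinsic flat convergence of \cite{SW}.

The first conjecture was proved by C.~Dong and A.~Song \cite{DS} in dimension three, and recently by G.~Wang and Y.~Zhang \cite{WZ} in all dimensions. These theorems say nothing about the interior of the set that is removed. For the second conjecture, which is open as far as we know, see the survey \cite{Sormani}.

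Graphs in $\rr^{n+1}$ are a basic test case. For them, G.~Lam \cite{Lam} proved positivity of mass by the divergence theorem, and L.-H.~Huang and D.~Wu \cite{HW1} proved rigidity. Huang and Lee \cite{HL} then proved stability in the flat topology of Federer and Fleming. They assume that almost every level set is strictly mean-convex and outward-minimizing. For $n=3,4$ they also assume that the graphs are uniformly asymptotic to Schwarzschild graphs. In a fixed ball their bound has order $m^{1/(n-2)}$ for $n\ge5$, order $\sqrt m\,|\log m|$ for $n=4$, and order $m^\theta$ for $n=3$, where $\theta<\frac12$ depends on the assumed asymptotics. Intrinsic flat convergence was obtained from their estimates in \cite{HLS,AP,HLP}, under further uniform bounds on the depth of the graph and on its gradient outside a fixed ball.

Our first theorem needs none of these assumptions. Throughout, $M$ is the graph of a function $f$ on $\rr^n\setminus\Omega$, where $\Omega$ may be empty, and $\bar f$ is the continuous extension of $f$ that is locally constant on $\Omega$. The other terms are defined in Sections \ref{se:background} and \ref{se:flat}.

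\begin{theorem}\label{th:main}
Let $n\ge3$, and let $M\subset\rr^{n+1}$ be a $C^{n+1}$ asymptotically flat graph of nonnegative scalar curvature and mass $m$, either entire or with minimal boundary. Let $U\subset\rr^{n+1}$ be any ball of radius $\rho$, and let $h$ be a median of $\bar f$ on the projection of $U$ to $\rr^n$. Then
\begin{equation}\label{eq:main}
d_{F_U}(M,\{x^{n+1}=h\})\le C(n)\Big(\sqrt m\,\rho^{\frac{n+4}{2}}+m^{\frac n{n-2}}\Big).
\end{equation}

Let $M_i$ be a sequence of such graphs with masses tending to zero, translated vertically so that $0$ is a median of $\bar f_i$ on the unit ball. Then $M_i$ converges to $\{x^{n+1}=0\}$ both as currents and as varifolds.
\end{theorem}

The term $m^{n/(n-2)}$ accounts only for the hole $\Omega$. The leading term is optimal in $m$ and in $\rho$ in every dimension (Example \ref{ex:optimal}), although we do not determine the best constant. For $n\ge5$ one can use the single plane $\{x^{n+1}=\lim_{|x|\to\infty}f\}$ for all balls, and the convergence also holds with the vertical normalization of \cite{HL} (Theorem \ref{th:geq5}). For $n=3,4$ that normalization has to be changed once the uniform asymptotics are dropped (Remark \ref{re:normalization}).

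Theorem \ref{th:main} comes from an inequality whose constant is sharp. Set
\[
s=\frac{|Df|}{\sqrt{1+|Df|^2}},\qquad w=s^{\frac{n-1}{n-2}},
\]
and let $\omega_{n-1}$ be the area of the unit sphere in $\rr^n$.

\begin{theorem}\label{th:sharp}
Let $M$ be as in Theorem \ref{th:main}. For every $0<t\le1$,
\begin{equation}\label{eq:sharp}
|\partial\Omega|+\int_{\{w>t\}}|Dw|\,dx\le\frac{\omega_{n-1}(2m)^{\frac{n-1}{n-2}}}{t}.
\end{equation}
The Schwarzschild graph gives equality for every $t$. Conversely, if $m>0$ and equality holds for one $t$, then $M$ is congruent to a Schwarzschild graph.
\end{theorem}

The case $t=1$ is the Penrose inequality. For graphs it was proved in \cite{Lam} under a convexity condition on $\partial\Omega$, with the equality case in \cite{HW2}; for general manifolds in all dimensions see \cite{BZ}. The cases $t<1$ control the geometry away from the horizon, as follows.

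\begin{corollary}\label{co:excision}
Let $M$ be as in Theorem \ref{th:main}, and let $0<\epsilon<1$. There is a compact set $Z\supset\overline\Omega$ with $C^1$ boundary such that
\[
|\partial Z|\le4\,\omega_{n-1}\Big(\frac{2m}{\epsilon}\Big)^{\frac{n-1}{n-2}},
\]
and such that the induced metric satisfies $g_{\rr^n}\le g\le(1-\epsilon)^{-1}g_{\rr^n}$ on $\rr^n\setminus Z$.
\end{corollary}

The Schwarzschild graph shows that this is optimal up to the factor $4$. For general manifolds with harmonic asymptotics, \cite[Theorem 1.2]{WZ} gives an area bound of the same order with metric error $C\sqrt\epsilon$ instead of $O(\epsilon)$.

Next we prove the pointed form of the Lee--Sormani conjecture for graphs, with no assumption on level sets, asymptotics or depth.

\begin{theorem}\label{th:intrinsic}
Let $M_i$ be graphs as in Theorem \ref{th:main} with masses tending to zero. Let $p_i\in M_i$ be points whose closed intrinsic balls satisfy
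\begin{equation}\label{eq:noncollapse}
\liminf_{i\to\infty}\Vol B(p_i,r)>0\quad\text{for every }r>0.
\end{equation}
If the balls $B(p_i,\rho)$ have finite perimeter, which is the case for almost every $\rho$, then they converge to the Euclidean ball of radius $\rho$ in the intrinsic flat sense, and their volumes converge to its volume.
\end{theorem}

Condition \eqref{eq:noncollapse} says that the base points do not disappear down a well. It is necessary for the conclusion, and it holds for the base points used in \cite{HLS,HLP}. Such points always exist, by Lemma \ref{le:distance}. Finally, the rigidity theorem of \cite{HW1} applies to hypersurfaces that are graphical only near infinity. Theorem \ref{th:nongraph} is a stability theorem for these, with any finite number of ends.

Here is an outline of the argument. Let $N=Df/|Df|$. In place of the Minkowski inequality used in \cite{HL}, we use two pointwise consequences of nonnegative scalar curvature:
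\[
\dv(w^2N)\ge0,\qquad \dv(wN)\ge|Dw|.
\]
They are curvature analogues of estimates of N.~Trudinger and X.-J.~Wang \cite[Section 4]{TW}, who showed that $k$-convex functions are $p$-subharmonic and used $|D^2u|\le\Delta u$ to bound powers of the gradient locally in $W^{1,1}$. The two inequalities give \eqref{eq:sharp} with right side $P/t$, where $P$ is the flux of $w^2N$ at infinity. The main work is to prove that $P=\omega_{n-1}(2m)^{(n-1)/(n-2)}$ when no rate of decay is assumed. We first show that $P$ is finite, using the Michael--Simon inequality on the level sets. We then show that a blow-down of $w^2N$ is curl-free, so that it must be the Newtonian field of a point mass. This determines the ADM mass.

\section{Background on graphs of nonnegative scalar curvature}\label{se:background}

We always take $n\ge3$. The letters $C$ and $c$ denote positive constants that depend only on $n$, unless otherwise stated. We write $|\cdot|$ for the volume of a subset of $\rr^n$ and for the area of a hypersurface of $\rr^n$, and $\pi:\rr^{n+1}\to\rr^n$ for the vertical projection.

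\begin{definition}[\cite{HL,Lam}]
A function $f$ defined outside a compact subset of $\rr^n$ is \emph{asymptotically flat} if $Df\to0$ and $f$ has a limit $h_\infty\in[-\infty,\infty]$ as $|x|\to\infty$. Its \emph{mass} $m$ is given by
\begin{equation}\label{eq:mass}
2(n-1)\omega_{n-1}m=\lim_{r\to\infty}\int_{|x|=r}\frac{\Delta f\,Df-D^2f\,Df}{1+|Df|^2}\cdot\frac x{|x|}.
\end{equation}
\end{definition}

The divergence of the vector field in \eqref{eq:mass} is the scalar curvature $R$ of the graph (see \cite{Lam}), so the limit exists when $R\ge0$. We always assume that it is finite.

\begin{definition}
Let $\Omega\subset\rr^n$ be a bounded open set with $C^{n+1}$ boundary and connected complement. Let $f\in C^{n+1}(\rr^n\setminus\overline\Omega)\cap C^0(\rr^n\setminus\Omega)$ be locally constant on $\partial\Omega$. As in \cite{HW2}, we require its graph $M$ to be a $C^{n+1}$ hypersurface up to the boundary. The boundary is \emph{regular} if $x^{n+1}|_M$ has no critical point on it, and \emph{minimal} if $|Df|\to\infty$ at $\partial\Omega$. The graph is \emph{entire} if $\Omega=\emptyset$.
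\end{definition}

Empty and minimal boundaries are regular. Other regular boundaries will be needed only in Section \ref{se:nongraph}. We use the abbreviations
\[
\gamma=\frac{n-1}{n-2},\qquad q=2\gamma\in(2,4],\qquad r_m=(2m)^{\frac1{n-2}}.
\]

\begin{example}\label{ex:schwarzschild}
The Schwarzschild graph of mass $m$ is the graph of $S_m(|x|)$ over $\{|x|\ge r_m\}$, where $S_m(r_m)=0$ and $S_m'(r)^2=2m/(r^{n-2}-2m)$. Here $s^2=2m|x|^{2-n}$, so the sphere $\{w=t\}$ has area $\omega_{n-1}(2m)^\gamma t^{-2}$. By the coarea formula, equality holds in \eqref{eq:sharp}.
\end{example}

\begin{theorem}[{\cite{HW1,HW2}; see \cite[Theorem 2.8]{HL}}]\label{th:HW}
Let $M\subset\rr^{n+1}$ be a connected embedded $C^{n+1}$ hypersurface with $R\ge0$. Suppose that $M$ is either an asymptotically flat graph with minimal boundary, or a complete hypersurface without boundary that is a union of asymptotically flat graphs outside a compact set. Then the mean curvature of $M$ does not change sign.
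\end{theorem}

Let $A$ and $H$ be the second fundamental form and mean curvature of a graph with respect to the upward normal, so that $H=\dv(sN)$. Since $R=H^2-|A|^2$, the conditions $R\ge0$ and $H\ge0$ together are equivalent to
\begin{equation}\label{eq:cone}
H\ge|A|.
\end{equation}

\begin{definition}
We call $f$ \emph{admissible} if it is nonconstant and asymptotically flat, has regular (possibly empty) boundary, and satisfies \eqref{eq:cone}.
\end{definition}

The results of the introduction are trivial for constant $f$. By Theorem \ref{th:HW}, after replacing $f$ by $-f$ if necessary, it suffices to prove them for admissible $f$.

Put $\tau=\sqrt{1-s^2}$. At a point where $Df\neq0$, rotate $\rr^n$ so that $N=\partial_1$. Then $\tau\partial_1,\partial_2,\dots,\partial_n$ is orthonormal for the induced metric. In this frame $A_{11}=\tau^3f_{11}$, $A_{1j}=\tau^2f_{1j}$ and $A_{jk}=\tau f_{jk}$ for $j,k\ge2$. Since $\partial_is=\tau^3f_{1i}$ for all $i$, we have
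\begin{equation}\label{eq:frame}
\partial_1s=A_{11},\qquad\partial_js=\tau A_{1j}\quad(j\ge2),\qquad s\dv N=H-A_{11}.
\end{equation}
Thus \eqref{eq:cone} implies that the level sets $\Sigma_h=f^{-1}(h)$ have mean curvature $\dv N\ge0$, as was observed in \cite{HW1}.

\begin{lemma}[cf.\ \cite{Lam,HL}]\label{le:basic}
Let $f$ be admissible. Then $N$ extends continuously to $\partial\Omega$ as the outer unit normal of $\Omega$, and $f<h_\infty$. If $h<h_\infty$ is a regular value larger than the boundary values of $f$, then $\Sigma_h$ is compact and
\begin{equation}\label{eq:Lam}
\int_{\Sigma_h}s^2\dv N\le2(n-1)\omega_{n-1}m.
\end{equation}
In particular $m>0$.
\end{lemma}

\begin{proof}
The normal $(-sN,\tau)$ extends to $\partial M$, and $s>0$ there. So $N$ extends to a unit normal of $\partial\Omega$ whose tangential divergence is nonnegative. Touching each component of $\partial\Omega$ from outside by a sphere shows that $N$ points outward. Hence $f$ has no maximum on $\partial\Omega$, and the strong maximum principle for $H\ge0$ gives $f<h_\infty$. The left side of \eqref{eq:Lam} is the flux through $\Sigma_h$ of the vector field in \eqref{eq:mass}, whose divergence is nonnegative. This flux is positive when $\Sigma_h\ne\emptyset$, because a closed hypersurface of $\rr^n$ cannot be minimal.
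\end{proof}

\section{Slope estimates}\label{se:slope}

Where $Df\ne0$, define
\[
\beta=\frac{H-A_{11}}q,\qquad\alpha=A_{11}+\beta,
\]
so that $H=\alpha+(q-1)\beta$. At critical points set $\alpha=\beta=0$. For $a\ge1$, the field $s^aN$, extended by zero at critical points, is a $C^1$ function of $Df$. We write $\nabla$ for the gradient along the level sets of $f$.

\begin{lemma}\label{le:pointwise}
At any point where $Df\ne0$ and \eqref{eq:cone} holds, we have
\begin{equation}\label{eq:pointwise}
\alpha\ge0,\qquad\beta\ge0,\qquad|\nabla s|\le2\tau\sqrt{\alpha\beta},\qquad|Ds|\le\alpha+\beta.
\end{equation}
For every $C^1$ function $\psi$,
\begin{equation}\label{eq:div}
\dv(\psi(s)N)=\psi'(s)\,\alpha+\Big(\frac{q\psi(s)}s-\psi'(s)\Big)\beta.
\end{equation}
Consequently, at every point where \eqref{eq:cone} holds,
\begin{equation}\label{eq:two}
\dv(w^2N)=qs^{q-1}\alpha\ge0,\qquad\dv(wN)=\gamma s^{\gamma-1}(\alpha+\beta)\ge|Dw|.
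\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:cone}, $\beta\ge0$. The matrix $(A_{jk})_{j,k\ge2}$ has trace $q\beta$; let $A^\circ$ be its trace-free part. Expanding $R=H^2-|A|^2$ and using $\frac{n-2}{n-1}=\frac2q$ gives
\begin{equation}\label{eq:R}
0\le R=2q\alpha\beta-2\sum_{j\ge2}A_{1j}^2-|A^\circ|^2.
\end{equation}
So $\alpha\ge0$ if $\beta>0$, while $\alpha=H\ge0$ if $\beta=0$. Because $q\le4$, \eqref{eq:frame} and \eqref{eq:R} give $|\nabla s|^2\le4\tau^2\alpha\beta$. Hence
\begin{equation}\label{eq:Ds}
|Ds|^2\le(\alpha-\beta)^2+4\tau^2\alpha\beta\le(\alpha+\beta)^2.
\end{equation}
Formula \eqref{eq:div} follows from \eqref{eq:frame}. Taking $\psi=s^q$ and $\psi=s^\gamma$ gives \eqref{eq:two} where $Df\neq0$. At critical points every term in \eqref{eq:two} vanishes, since $\gamma>1$.
\end{proof}

Let $f$ be admissible, and extend $s$ and $w$ by zero to $\Omega$. Boundary values will always be taken from outside $\Omega$. The distributional divergence of $w^2N$ on $\rr^n$ is then a nonnegative measure, with total mass
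\[
P=\int_{\partial\Omega}w^2+\int_{\rr^n\setminus\overline\Omega}qs^{q-1}\alpha\,dx\in[0,\infty].
\]
The divergence theorem applies up to $\partial\Omega$ even when $Df$ is unbounded, because $s$, $N$, $\alpha$ and $\beta$ are continuous there. Applying it to $\{f<h\}$, for regular values $h$ other than the boundary values, we get
\begin{equation}\label{eq:Ph}
P(h):=\int_{\Sigma_h}w^2\ \nearrow\ P\qquad\text{as }h\nearrow h_\infty.
\end{equation}

\begin{lemma}\label{le:slope}
Let $f$ be admissible. For $0<t\le1$, $\lambda>0$ and $a<b$,
\begin{gather}
\int_{\partial\Omega}\min\Big(w,\frac{w^2}t\Big)+\int_{\{w>t\}}\dv(wN)+\frac1t\int_{\{0<w\le t\}}\dv(w^2N)=\frac Pt,\label{eq:identity}\\
|\{s>\lambda\}|\le CP^{\frac n{n-1}}\lambda^{-\frac{2n}{n-2}},\label{eq:weak}\\
\int_{\{a<f<b\}}w^2|Df|\le P(b-a).\label{eq:slab}
\end{gather}
\end{lemma}

\begin{proof}
The set $\{w\ge t\}$ is compact, so it lies in $\{f<h\}$ when $h$ is close to $h_\infty$. The locally Lipschitz field $\min(w,w^2/t)N$ then has flux $P(h)/t$ through $\Sigma_h$. Applying the divergence theorem and letting $h\to h_\infty$ proves \eqref{eq:identity}.

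By \eqref{eq:two} and \eqref{eq:identity}, the compactly supported function $(w-t)_+$ has total variation at most $P/t$ on $\rr^n$, including its jump across $\partial\Omega$. The Sobolev inequality gives $t\,|\{w>2t\}|^{(n-1)/n}\le CP/t$. Taking $2t=\lambda^\gamma$ proves \eqref{eq:weak}. Finally, \eqref{eq:slab} follows from \eqref{eq:Ph} and the coarea formula.
\end{proof}

\section{The flux at infinity}\label{se:flux}

The purpose of this section is to prove the following formula for the mass.

\begin{theorem}\label{th:flux}
If $f$ is admissible, then $P=\omega_{n-1}(2m)^{\frac{n-1}{n-2}}$.
\end{theorem}

\begin{lemma}\label{le:finite}
If $f$ is admissible, then $P<\infty$.
\end{lemma}

\begin{proof}
Fix a regular value $h_1<h_\infty$ larger than $\min f$ and the boundary values of $f$, and let $I=[h_1,h_\infty)$. For $a\in\{3,4\}$, $\lambda\ge0$ and regular $h\in I$, set
\[
F_\lambda(h)=\int_{\Sigma_h}(s^a-\lambda^a)_+,\qquad J_\lambda(h)=\int_{\Sigma_h\cap\{s>\lambda\}}\tau s\alpha.
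\]
The field $(s^a-\lambda^a)_+N$ is locally Lipschitz. Its divergence vanishes almost everywhere on $\{s\le\lambda\}$, which contains the critical set of $f$. By the divergence theorem, the coarea formula and \eqref{eq:div}, $F_\lambda$ extends to a locally absolutely continuous function on $I$, and for almost every $h$,
\begin{equation}\label{eq:Fprime}
F_\lambda'(h)=\int_{\Sigma_h\cap\{s>\lambda\}}\tau\Big(as^{a-2}\alpha+\frac{(q-a)s^a-q\lambda^a}{s^2}\,\beta\Big).
\end{equation}
If $\lambda>0$, then $F_\lambda$ vanishes near $h_\infty$, because $\{s\ge\lambda\}$ is compact.

By \eqref{eq:frame} and \eqref{eq:Lam}, $\int_{\Sigma_h}s\beta\le Cm$. The Michael--Simon inequality \cite{MS} states that
\[
\|\phi\|_{L^\gamma(\Sigma_h)}\le C\int_{\Sigma_h}\big(|\nabla\phi|+\phi\,|\dv N|\big)
\]
for Lipschitz $\phi\ge0$. Take $\phi=(s^2-\lambda^2)_+$. By \eqref{eq:pointwise} and the Cauchy--Schwarz inequality, $\int_{\Sigma_h}|\nabla\phi|\le C\sqrt{mJ_\lambda(h)}$. Therefore
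\begin{equation}\label{eq:MS}
\Big(\int_{\Sigma_h}(s^2-\lambda^2)_+^\gamma\Big)^{2/\gamma}\le Cm^2+CmJ_\lambda(h).
\end{equation}

\emph{Case $n\ge4$.} Take $a=3$. Then \eqref{eq:Fprime} gives $F_\lambda'\ge3J_\lambda-Cm$. If $h_\infty$ is finite, it follows that $F_\lambda(h)\le Cm(h_\infty-h)$ for $\lambda>0$, and letting $\lambda\to0$ gives
\begin{equation}\label{eq:F0}
F_0(h)\le Cm(h_\infty-h).
\end{equation}
Also, \eqref{eq:MS} with $\lambda=0$ yields $P(h)^{2/\gamma}\le Cm^2+CmF_0'(h)$.

Suppose that $P=\infty$. Then $F_0'(h)\ge cm^{-1}P(h)^{2/\gamma}$ for almost every $h$ near $h_\infty$. So the positive function $F_0$ is eventually increasing, and \eqref{eq:F0} forces $h_\infty=\infty$. Since $q\le3$ we have $P(h)\ge F_0(h)$, and thus $F_0'\ge cm^{-1}F_0^{2/\gamma}$. As $2/\gamma>1$, $F_0$ becomes infinite at a finite height, a contradiction.

\emph{Case $n=3$.} Now $\gamma=2$ and $q=4$. Take $a=4$ and $\lambda>0$. Then \eqref{eq:Fprime} gives $F_\lambda'\ge4\lambda(J_\lambda-Cm)$. Let $K(\lambda)=\sup_IF_\lambda$, which is finite and nonincreasing in $\lambda$, and let $0<\mu<\lambda$. At almost every $h$ with $F_\lambda'(h)\le0$, \eqref{eq:MS} gives $\int_{\Sigma_h}\phi^2\le Cm^2$. We also have
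\[
(s^4-\lambda^4)_+=\phi^2+2\lambda^2\phi,\qquad|\Sigma_h\cap\{s>\lambda\}|\le\frac{K(\mu)}{\lambda^4-\mu^4}.
\]
At such $h$, therefore,
\[
F_\lambda(h)\le Cm^2+Cm\lambda^2\Big(\frac{K(\mu)}{\lambda^4-\mu^4}\Big)^{1/2}\le\frac{Cm^2\lambda^4}{\lambda^4-\mu^4}+\frac14K(\mu).
\]
Thus $F_\lambda$ is increasing on any interval on which it exceeds the right side. Since it vanishes near $h_\infty$, it never does so, and the right side bounds $K(\lambda)$.

Apply this to consecutive terms of the sequence given by $\lambda_j^4=\frac12(1+2^{-j})\lambda^4$. We obtain
\[
K(\lambda_j)\le C2^jm^2+\tfrac14K(\lambda_{j+1}).
\]
The numbers $K(\lambda_j)$ are bounded by $K(\lambda/2)$, so iteration gives $K(\lambda)\le Cm^2$. Letting $\lambda\to0$ shows that $P(h)\le Cm^2$ for all regular $h\in I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:flux}]
Let $X=sN$, extended by zero to $\Omega$. For large $\rho$ put
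\[
\lambda=\rho^{-\frac{n-2}2},\qquad X_\rho(x)=\lambda^{-1}X(\rho x).
\]
Note that $\lambda^q=\rho^{1-n}$.

\emph{Step 1: compactness.} By \eqref{eq:weak} and Lemma \ref{le:finite}, the fields $X_\rho$ are bounded in weak $L^{2n/(n-2)}(\rr^n)$. Near infinity $|Df|\le1$, so that $|DX|\le C|A|\le C\dv X$. Integrating this against cutoff functions shows that $X_\rho$ is bounded in $W^{1,1}$ on each compact subset of $\rr^n\setminus\{0\}$ as $\rho\to\infty$. Since $q<\frac{2n}{n-2}$, there is a sequence $\rho\to\infty$ along which $X_\rho\to X_\infty$ almost everywhere and in $L^q_{\rm loc}(\rr^n)$. Hence
\[
\rho^{n-1}(w^2N)(\rho\,\cdot)=|X_\rho|^{q-1}X_\rho\longrightarrow Y:=|X_\infty|^{q-1}X_\infty\quad\text{in }L^1_{\rm loc}(\rr^n),
\]
and $Y$ belongs to weak $L^{n/(n-1)}(\rr^n)$. Because $\dv(w^2N)$ is a nonnegative measure of finite total mass $P$, we have $\dv Y=P\delta_0$.

\emph{Step 2: $Y$ is curl-free.} Fix $L>1$ and a $C^1$ function $\psi$ with support in $(1/L,L)$. In this step, constants may depend on $L$ and $\psi$. For small $\lambda$, the field $W=\psi(s/\lambda)N$ is $C^1$ and has compact support in $E_\lambda=\{\lambda/L<s<L\lambda\}$, away from $\overline\Omega$. We can write $W=k(s)Df$ with $|k'|\le C\lambda^{-2}$. So on $E_\lambda$,
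\[
|\curl W|\le C\lambda^{-2}|Ds\wedge Df|\le C\lambda^{-1}|\nabla s|\le C\lambda^{-1}\sqrt{\alpha\beta}.
\]
It follows that
\[
\int_{\rr^n}\big|\curl\big(W(\rho\,\cdot)\big)\big|=\lambda^q\int_{\rr^n}|\curl W|\le C\Big(\int_{E_\lambda}s^{q-1}\alpha\Big)^{\frac12}\Big(\lambda^\gamma\int_{E_\lambda}s^{\gamma-1}\beta\Big)^{\frac12}.
\]
The last factor is bounded, by \eqref{eq:identity} with $t=(\lambda/L)^\gamma$. The other factor tends to zero by dominated convergence, since $P<\infty$. Therefore $\psi(|X_\infty|)X_\infty/|X_\infty|$ is curl-free as a distribution. Letting $\psi(\sigma)$ increase to $\sigma^q$ gives $\curl Y=0$.

The field $Y-P\omega_{n-1}^{-1}|x|^{-n}x$ now has zero divergence and zero curl, so it is harmonic. It lies in weak $L^{n/(n-1)}$, so it vanishes by the mean value property. Thus
\[
X_\infty=\kappa|x|^{-n/2}x,\qquad\text{where }\omega_{n-1}\kappa^q=P.
\]

\emph{Step 3: the mass.} For a vector $v$ let $T(v)=v\otimes v-|v|^2\,\mathrm{Id}$. The field in \eqref{eq:mass} equals $(1-s^2)\dv T(Df)$. Choose a smooth radial function $\zeta$ that equals $1$ on $B_1$ and vanishes outside $B_2$, and set $\zeta_\rho=\zeta(\cdot/\rho)$. Averaging \eqref{eq:mass} over $r$ gives
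\[
2(n-1)\omega_{n-1}m=-\lim_{\rho\to\infty}\int(1-s^2)\dv T(Df)\cdot D\zeta_\rho.
\]
Near infinity, \eqref{eq:cone} and \eqref{eq:div} give $|\dv T(Df)|\le CsH\le C\dv(s^2N)$, since $q>2$. Using a cutoff function, we find
\[
\int|\dv T(Df)|\,|D\zeta_\rho|\le C\rho^{-2}\int_{B_{3\rho}}s^2=C\int_{B_3}|X_\rho|^2,
\]
which is bounded. Since $s\to0$ at infinity, the factor $1-s^2$ can therefore be replaced by $1$. Integrating by parts, rescaling, and using $X_\rho\to X_\infty$ in $L^2_{\rm loc}$, we obtain
\begin{align*}
2(n-1)\omega_{n-1}m&=\int\langle T(X_\infty),D^2\zeta\rangle\\
&=-(n-1)\kappa^2\int\frac x{|x|^n}\cdot D\zeta=(n-1)\omega_{n-1}\kappa^2.
\end{align*}
So $\kappa^2=2m$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:sharp}]
On a minimal boundary $w=1$. So \eqref{eq:sharp} follows from \eqref{eq:two}, \eqref{eq:identity} and Theorem \ref{th:flux}. The Schwarzschild graph was treated in Example \ref{ex:schwarzschild}.

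Suppose that equality holds for some $t$. Then $\alpha=0$ almost everywhere on $\{0<w\le t\}$, and $|Ds|=\alpha+\beta$ on $\{w>t\}$. By \eqref{eq:Ds} and continuity, $\alpha\beta=0$ wherever $s>0$. The open subset $\{s>0,\ \beta>0\}$ of $\rr^n\setminus\overline\Omega$ is nonempty, because compact level sets are not minimal. Let $O$ be one of its components.

On $O$ we have $\alpha=0$, so \eqref{eq:R} gives $A^\circ=0$ and $\nabla s=0$. The level sets are thus pieces of round spheres along which $|Df|$ is locally constant, and hence they are locally concentric. The equation $\dv(w^2N)=0$ then shows that $f$ agrees on $O$ with a translate of a Schwarzschild function. Consequently $s$ and $\beta$ remain positive on the closure of $O$ in $\rr^n\setminus\overline\Omega$, and so $O=\rr^n\setminus\overline\Omega$. The boundary condition forces $\partial\Omega$ to be the horizon.
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:excision}]
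Let $t=\epsilon^{\gamma/2}$. By \eqref{eq:sharp} and the coarea formula, $\int_{t/2}^t|\{w=t'\}|\,dt'\le2P/t$. By Sard's theorem, $w$ has a regular value $t'\in(t/2,t)$ with $|\{w=t'\}|\le4P/t^2$. Take $Z=\overline\Omega\cup\{w\ge t'\}$. Outside $Z$ we have $s^2<\epsilon$, that is, $1+|Df|^2<(1-\epsilon)^{-1}$.
\end{proof}

\section{Estimates in the flat norm}\label{se:flat}

As in \cite{HL}, the flat distance $d_{F_U}(T_1,T_2)$ is the infimum of $\mathbf M_U(S_1)+\mathbf M_U(S_2)$ over all currents with $T_1-T_2=S_1+\partial S_2$ in $U$. Here $\mathbf M_U$ is the mass of a current in $U$, and all graphs are oriented upward. A \emph{median} of a function $v$ on a ball $B$ is a number $h$ such that $\{v\ge h\}$ and $\{v\le h\}$ each fill at least half of $B$.

\begin{lemma}\label{le:local}
Suppose that $v\in W^{1,1}_{\rm loc}(\rr^n)$ satisfies \eqref{eq:weak} and \eqref{eq:slab} in place of $f$, with $P=\omega_{n-1}(2m)^\gamma$. Let $B\subset\rr^n$ be a ball of radius $\rho$, let $h$ be a median of $v$ on $B$, and let $z\in\rr$. Then
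\begin{gather}
\int_B\min(|v-h|,2\rho)\le C\sqrt m\,\rho^{\frac{n+4}2},\label{eq:height}\\
\int_{B\cap\{|v-z|<\rho\}}\big(\sqrt{1+|Dv|^2}-1\big)\le C(m\rho^2+m^\gamma\rho).\label{eq:excess}
\end{gather}
\end{lemma}

\begin{proof}
For $k=1,2$, \eqref{eq:weak} gives
\[
\int_Bs^k\le C\int_0^\infty\lambda^{k-1}\min\big(\rho^n,(m\lambda^{-2})^{\frac n{n-2}}\big)\,d\lambda\le C\rho^n(m\rho^{2-n})^{\frac k2}.
\]
Considering separately the cases $|Dv|\le1$ and $|Dv|>1$, we see that
\[
|Dv|\le\sqrt2\,s+4w^2|Dv|,\qquad\sqrt{1+|Dv|^2}-1\le s^2+4w^2|Dv|.
\]
The second inequality and \eqref{eq:slab} prove \eqref{eq:excess}. The truncation of $v-h$ at $\pm2\rho$ has median zero on $B$, so the Poincar\'e inequality gives
\[
\int_B\min(|v-h|,2\rho)\le C\rho\int_{B\cap\{|v-h|<2\rho\}}|Dv|\le C\sqrt m\,\rho^{\frac{n+4}2}+CP\rho^2.
\]
If $\rho\ge r_m$, then $P\le C\sqrt m\,\rho^{n/2}$ and \eqref{eq:height} follows. If $\rho\le Cr_m$, then \eqref{eq:height} holds for every $h$, because $\rho^{n+1}\le C\sqrt m\,\rho^{(n+4)/2}$.
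\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $\bar f$ is continuous and $M$ has locally finite area, so $\bar f\in W^{1,1}_{\rm loc}(\rr^n)$. By Lemma \ref{le:slope} and Theorem \ref{th:flux}, Lemma \ref{le:local} applies to it. The current $M$ differs from the graph of $\bar f$ by a current of mass
\[
|\Omega|\le C|\partial\Omega|^{\frac n{n-1}}\le Cm^{\frac n{n-2}}.
\]
The graph of $\bar f$ differs from $\{x^{n+1}=h\}$ by the boundary of the signed region between them. The part of this region in $U$ has volume at most $\int_{\pi(U)}\min(|\bar f-h|,2\rho)$. Thus \eqref{eq:main} follows from \eqref{eq:height}.

Now consider the sequence $M_i$. Fix $\rho\ge1$, and let $h_i$ be a median of $\bar f_i$ on $B_\rho$. By the normalization, $|\bar f_i-h_i|\ge|h_i|$ on at least half of $B_1$. So \eqref{eq:height} implies that $h_i\to0$, and then that $\bar f_i\to0$ in measure on $B_\rho$. The decomposition above now gives convergence as currents.

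Let $\Phi$ be a compactly supported continuous function on $\rr^{n+1}\times S^n$, and let $\nu_i$ be the upward normal of $M_i$. By \eqref{eq:excess},
\[
\int_{M_i}\Phi(p,\nu_i)=\int_{\rr^n\setminus\Omega_i}\Phi\big((x,f_i(x)),\nu_i\big)\,dx+o(1).
\]
We know that $|\Omega_i|\to0$, and \eqref{eq:weak} shows that $\nu_i\to\partial_{n+1}$ in measure. So the right side tends to $\int_{\rr^n}\Phi((x,0),\partial_{n+1})\,dx$, which is varifold convergence.
\end{proof}

\begin{example}\label{ex:optimal}
Let $M$ be the Schwarzschild graph of mass $m$, and let $U$ be the ball of radius $\rho$ about the origin. Let $G'(r)=r^{1-n/2}$. Fix $\zeta\in C_c^\infty(B_{1/2}\setminus\{0\})$ with $|\zeta|\le1$, $\int\zeta=0$ and $\int\zeta\,G(|x|)>0$. Fix $\chi\in C_c^\infty(-\frac\rho2,\frac\rho2)$ with $|\chi|,|\chi'|\le1$ and $\chi(z)=z$ near $0$. The form
\[
\zeta(x/\rho)\,\chi(x^{n+1})\,dx^1\wedge\dots\wedge dx^n
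\]
is supported in $U$, and both it and its differential have norm at most $1$. Its integral over any horizontal plane is zero. As $m\to0$, its integral over $M$ is $\int\zeta(x/\rho)S_m(|x|)\,dx=(c+o(1))\sqrt m\,\rho^{(n+4)/2}$. Hence
\[
\liminf_{m\to0}\ m^{-1/2}\inf_hd_{F_U}(M,\{x^{n+1}=h\})\ge c\rho^{\frac{n+4}2}.
\]
\end{example}

We now compare our normalization with that of \cite{HL}. Let $V(h)$ be the perimeter of $\{\bar f<h\}$. Huang and Lee use the height
\[
h_0=\sup\{h<h_\infty:V(h)\le2\omega_{n-1}(2m)^\gamma\}.
\]
The next proof follows their idea of a differential inequality whose solutions blow up, with \eqref{eq:Ph} replacing the Minkowski inequality.

\begin{theorem}\label{th:geq5}
Let $n\ge5$, and let $f$ be admissible, either entire or with minimal boundary. Then $0<h_\infty-h_0\le Cm^{1/(n-2)}$, and \eqref{eq:main} holds for every ball $U$ with $h=h_\infty$. In particular, the convergence in Theorem \ref{th:main} also holds under the normalization $h_0=0$.
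\end{theorem}

\begin{proof}
Let $v(h)=|\{\bar f<h\}|$. Since $V\ge cv^{(n-1)/n}$ and $v\to\infty$ as $h\to h_\infty$, we have $h_0<h_\infty$. For almost every $h\in(h_0,h_\infty)$, \eqref{eq:Ph} shows that $s^q\le\frac{3P}{2V(h)}\le\frac34$ on at least a third of $\Sigma_h$. Hence
\[
v'(h)\ge\int_{\Sigma_h}\frac1{|Df|}\ge cV(h)\Big(\frac{V(h)}P\Big)^{1/q}.
\]
Put $y=(v+r_m^n)^{1/n}$. For $h>h_0$ we have $V\ge cy^{n-1}$, so $y'\ge c(y/r_m)^{(n-2)/2}$ almost everywhere. Since $y$ is monotone and $n>4$, integration gives
\[
h_\infty-h\le C\sqrt m\,y(h)^{2-\frac n2}\qquad\text{for }h_0<h<h_\infty.
\]
The first claim follows because $y\ge r_m$.

Let $h$ be a median of $\bar f$ on a ball of radius $\rho$. Then $v\ge c\rho^n$ on $(h,h_\infty)$. If $\rho\ge Cr_m$ with $C$ large, it follows that $h\ge h_0$ and $h_\infty-h\le C\sqrt m\,\rho^{2-n/2}$. So \eqref{eq:height} holds with $h_\infty$ in place of $h$. For smaller $\rho$ it holds for every height. We conclude as in the proof of Theorem \ref{th:main}.
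\end{proof}

\begin{remark}\label{re:normalization}
For $n=3,4$ the function $S_m$ is unbounded. Schwarzschild graphs with $m\to0$ and $h_0=0$ therefore leave every compact set if their centers go to infinity fast enough. So in these dimensions the normalization $h_0=0$ cannot work without an additional hypothesis.
\end{remark}

\section{Convergence in the intrinsic flat distance}\label{se:intrinsic}

We first show that the intrinsic distance $d_M$ is almost Euclidean outside a set of small volume. Write $\hat x=(x,f(x))$.

\begin{lemma}\label{le:distance}
Let $M$ be as in Theorem \ref{th:main}, and let $\epsilon>0$. There is a Borel set $E\supset\overline\Omega$ with $|E|\le C(n,\epsilon)m^{n/(n-2)}$ such that
\[
|x-y|\le d_M(\hat x,\hat y)\le(1+\epsilon)|x-y|\qquad\text{for all }x,y\in\rr^n\setminus E.
\]
\end{lemma}

\begin{proof}
Choose $\eta\in(0,\frac12)$ with $(1+2\eta)(1-\eta)^{-1/2}\le1+\epsilon$. Let $Z$ be given by Corollary \ref{co:excision} with parameter $\eta$, and set
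\[
\Theta(x)=\int_{\partial Z}|x-z|^{1-n}\,d\mathcal H^{n-1}(z),\qquad E=Z\cup\{\Theta>\tfrac13\omega_{n-1}\eta^n\}.
\]
The isoperimetric inequality and the weak-type bound for the Riesz potential of a measure give $|E|\le C(n,\eta)|\partial Z|^{n/(n-1)}$, which is the required volume bound.

Let $x,y\notin E$ and $\ell=|x-y|$. The set of directions in which a ray from $x$ meets $\partial Z$ has measure at most $\Theta(x)$. So the points $z\in B_\ell(x)$ for which the segment $[x,z]$ meets $Z$ have volume at most $\frac13|B_{\eta\ell}|$. The same is true for $y$. Hence there is a point $z$ within $\eta\ell$ of the midpoint of $[x,y]$ such that $[x,z]\cup[z,y]$ misses $Z$. The lift of this path to $M$ has length at most $(1+\epsilon)\ell$. The lower bound holds because $\pi$ is $1$-Lipschitz.
\end{proof}

The intrinsic flat distance \cite{SW} is the infimum of the flat distances between the images of two spaces under distance preserving embeddings into a common complete metric space. Balls in $M$ carry the restriction of $d_M$. The strategy below, which combines volume convergence with distance control on a large subset, is that of \cite{APS,AP}.

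\begin{proof}[Proof of Theorem \ref{th:intrinsic}]
Translate so that $p_i$ is the origin. Choose $\epsilon_i\to0$ so slowly that the sets $E_i$ of Lemma \ref{le:distance} satisfy $|E_i|\to0$. Let $K_i=B(p_i,\rho+1)$ and $G_i=K_i\setminus\pi^{-1}(E_i)$. By \eqref{eq:excess}, every Borel set $S\subset K_i$ satisfies $\Vol S=|\pi(S)|+o(1)$, uniformly in $S$. In particular $\Vol(K_i\setminus G_i)\to0$. By \eqref{eq:noncollapse}, the distance from $p_i$ to $G_i$ tends to zero. So for any sequence $\rho_i\to\rho$, Lemma \ref{le:distance} gives
\begin{equation}\label{eq:balls}
B_{\rho-o(1)}\setminus E_i\subset\pi(B(p_i,\rho_i))\subset\overline B_{\rho_i}.
\end{equation}
It follows that $\Vol B(p_i,\rho_i)\to|B_\rho|$.

On $G_i$, the map $\pi$ changes distances by at most $2\eta_i$, where $\eta_i=(\rho+1)\epsilon_i$. We can therefore extend the metrics of $K_i$ and $\overline B_{\rho+1}$ to their disjoint union by
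\[
d(p,x)=\inf_{p'\in G_i}\big(d_{M_i}(p,p')+\eta_i+|\pi(p')-x|\big).
\]
Embed this compact space isometrically in $\ell^\infty$, and call the embeddings of the two pieces $\varphi_i$ and $\psi_i$. The functions $e_i(p)=\|\varphi_i(p)-\psi_i(\pi(p))\|$ are uniformly bounded on $K_i$ and equal $\eta_i$ on $G_i$. Hence $\int_{K_i}e_i\to0$. Also $|\partial\Omega_i|\to0$, by \eqref{eq:sharp}. By the coarea formula we can choose $\rho_i>\rho$ with $\rho_i\to\rho$ such that $B(p_i,\rho_i)$ defines an integral current $T_i$ with $\int e_i\,d\|\partial T_i\|\to0$.

The homotopy $\Psi_i(t,p)=(1-t)\varphi_i(p)+t\psi_i(\pi(p))$ is $1$-Lipschitz in $p$ and has speed $e_i(p)$ in $t$. By the homotopy formula, the flat distance between $\varphi_{i\#}T_i$ and $\psi_{i\#}\pi_\#T_i$ is at most
\[
\mathbf M\big(\Psi_{i\#}([0,1]\times T_i)\big)+\mathbf M\big(\Psi_{i\#}([0,1]\times\partial T_i)\big)\le C\int e_i\,d\big(\|T_i\|+\|\partial T_i\|\big),
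\]
which tends to zero. Finally, by \eqref{eq:balls} and the convergence of volumes, $T_i$ differs from $B(p_i,\rho)$, and $\pi_\#T_i$ differs from $B_\rho$, by integral currents whose masses tend to zero.
\end{proof}

\section{Hypersurfaces that are not graphs}\label{se:nongraph}

For a hypersurface that is not a graph, Theorem \ref{th:main} cannot hold as stated. For example, as $m\to0$ the two sheets of the complete Schwarzschild hypersurface cancel as currents. The mass of an end does, however, control the part of the hypersurface that is visible from that side.

\begin{theorem}\label{th:nongraph}
Let $M\subset\rr^{n+1}$ be a connected, properly embedded $C^{n+1}$ hypersurface without boundary, other than a hyperplane, with $R\ge0$. Suppose that outside a compact set $M$ is a finite union of asymptotically flat graphs. Let $\nu$ be the unit normal for which $H\ge0$. Fix an end, of mass $m$, and reflect $M$ if necessary so that $\nu$ points upward on this end. Set
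\[
f(x)=\sup\{z:(x,z)\in M\}\in[-\infty,\infty).
\]
Then the graph of $f$ coincides with the chosen end near infinity. The function $f$ is $C^{n+1}$ near almost every point where it is finite, and its slope on this set satisfies $|\{s>\lambda\}|\le C(m\lambda^{-2})^{n/(n-2)}$ for all $\lambda>0$. For every ball $B\subset\rr^n$ of radius $\rho$ there is an $h\in\rr$ such that
\begin{equation}\label{eq:nongraph}
\int_B\min(|f-h|,2\rho)\le C\sqrt m\,\rho^{\frac{n+4}2}.
\end{equation}
In particular, in every ball of radius $\rho$ in $\rr^{n+1}$, the current $\partial\{x^{n+1}<f(x)\}$ is within flat distance $C\sqrt m\,\rho^{(n+4)/2}$ of a horizontal plane.
\end{theorem}

\begin{proof}
The normal $\nu$ exists by Theorem \ref{th:HW}. Let $\mathcal E$ be the component of $\rr^{n+1}\setminus M$ into which it points. Choose $r_0$ so that $M$ consists of disjoint graphs over $\{|x|\ge r_0\}$.

\emph{Step 1: the chosen end is the top one.} Let it be the graph of $u_1$, and suppose that there is a next end above it, the graph of $u_2$. The region between them lies in $\mathcal E$, so both $u_1$ and $-u_2$ satisfy \eqref{eq:cone}. At a maximum point of $u_1$ on a sphere $\{|x|=r\}$, the radial derivative is nonnegative, since otherwise $\dv N<0$ there. So $\max_{|x|=r}u_1$ is nondecreasing in $r$. The same applies to $-u_2$, and we get, for all $r>r_0$,
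\[
\max_{|x|=r}u_1\le\lim_{|x|\to\infty}u_1\le\lim_{|x|\to\infty}u_2\le\min_{|x|=r}u_2.
\]
The outer two terms are not equal, or else the strong maximum principle would give $u_1\equiv u_2$. Fix $r$, and choose a regular value $h$ of $x^{n+1}|_M$ strictly between them.

The disc $\overline B_r\times\{h\}$ has its boundary in $\mathcal E$. It must meet $M$, since otherwise we could extend it between $u_1$ and $u_2$ to an entire continuous graph that disconnects $M$. Consider a point of $M$ in the disc farthest from the center. There the horizontal part of $\nu$ points radially outward, so $A$ has negative trace on the tangent space of $M\cap\{x^{n+1}=h\}$. This contradicts \eqref{eq:cone}.

\emph{Step 2: the flux of the end.} The function $f$ is upper semicontinuous, and by Step 1 the connected set $\{x^{n+1}>f(x)\}$ lies in $\mathcal E$. Since $M$ is not a hyperplane, the strong maximum principle shows that $x^{n+1}$ has no maximum on $M$. Thus $f<h_\infty$. Choose a regular value $h_1$ with $\max_{|x|\le r_0}f<h_1<h_\infty$, and put $\Omega=\{f<h_1\}$. By the maximum principle, $\rr^n\setminus\Omega$ has no bounded component. So the restriction of $f$ to $\rr^n\setminus\Omega$ is admissible, and Theorem \ref{th:flux} gives $\int_{\Sigma_h}w^2\to P=\omega_{n-1}(2m)^\gamma$ as $h\to h_\infty$.

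\emph{Step 3: regularization.} The sup-convolutions
\[
g_\epsilon(x)=\max_y\Big(f(y)-\frac{|x-y|^2}{2\epsilon}\Big)
\]
are finite and semiconvex, are less than $h_\infty$, and decrease to $f$ as $\epsilon\to0$. Since $Df\to0$ at infinity, $g_\epsilon-f\to0$ there. Since $Df\ne0$ on $\partial\Omega$, $g_\epsilon>f$ on $\partial\Omega$. Choose $0<\delta<\epsilon$ with $g_\epsilon-\delta>f$ on $\partial\Omega$, and set
\[
f_\epsilon=g_\epsilon-\delta\ \text{ on }\Omega,\qquad f_\epsilon=\max(g_\epsilon-\delta,f)\ \text{ on }\rr^n\setminus\Omega.
\]
Then $f_\epsilon$ is locally semiconvex, equals $f$ near infinity, and tends to $f$ pointwise.

At a maximizer $y$ in the definition of $g_\epsilon$, a paraboloid touches $M$ from above. So $M$ is locally a graph there, with $\nu$ pointing upward. Translating this piece of $M$, we see that $f_\epsilon$ is touched from below at every point by a $C^2$ function satisfying \eqref{eq:cone}. That condition is preserved when a nonnegative matrix is added to the Hessian. Hence $f_\epsilon$ satisfies \eqref{eq:cone} wherever it is twice differentiable, which is almost everywhere.

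We pass to distributions by Fatou's lemma, as is done for the $p$-Laplacian in \cite{JJ}. Regard $w$ and $N$ as functions of the gradient variable $p\in\rr^n$. For $0<t\le1$ and a constant vector $\xi$ with $|\xi|\le1$, let
\[
b(p)=\min(w,w^2/t)N+(w-t)_+\xi.
\]
This Lipschitz map agrees at each point with one of the $C^1$ maps $b_1=w^2N/t$ and $b_2=wN+(w-t)\xi$. By \eqref{eq:two}, $\tr(Db_j(p)Q)\ge0$ whenever the gradient $p$ and Hessian $Q$ satisfy \eqref{eq:cone}, and in particular whenever $Q\ge0$. If $v_k$ are mollifications of $f_\epsilon$, then almost everywhere
\[
\dv b(Dv_k)\ge\min_{j=1,2}\tr\big(Db_j(Dv_k)D^2v_k\big).
\]
By semiconvexity, the right side is locally bounded below, uniformly in $k$, and it converges almost everywhere to a nonnegative function. Therefore $\dv b(Df_\epsilon)\ge0$ as a distribution.

Since $\xi$ is arbitrary, the slope of $f_\epsilon$ satisfies
\[
|D(w-t)_+|\le\mu_t:=\dv\big(\min(w,w^2/t)N\big)
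\]
as measures on $\rr^n$. By Step 2, $\mu_t$ has total mass $P/t$. The Sobolev inequality gives \eqref{eq:weak} for $f_\epsilon$, as before. For $a<a'<h_\infty$, testing $\mu_1$ with the compactly supported function $\min((a'-f_\epsilon)_+,a'-a)$ gives \eqref{eq:slab} on the interval $(a,a')$. This suffices because $f_\epsilon<h_\infty$. So Lemma \ref{le:local} applies to $f_\epsilon$.

\emph{Step 4: the limit.} Let $\epsilon\to0$ along a sequence. Almost every $x$ is a regular value of the proper map $\pi|_M$. If moreover $f(x)$ is finite, then $f$ is $C^{n+1}$ near $x$ and the maximizers $y_\epsilon$ tend to $x$. For small $\epsilon$, the gradient $Df_\epsilon(x)$, when it exists, equals $Df(y_\epsilon)$ or $Df(x)$. Thus $Df_\epsilon\to Df$ almost everywhere on $\{f>-\infty\}$, and the slope bound follows from Fatou's lemma.

For \eqref{eq:nongraph} we may assume that $\rho\ge Cr_m$ with $C$ large. Let $h_\epsilon$ be a median of $f_\epsilon$ on $B$; these numbers are bounded above. If a subsequence is bounded, then \eqref{eq:height} and Fatou's lemma give \eqref{eq:nongraph}, and so $\{f=-\infty\}$ fills at most $\frac14$ of $B$. Otherwise $h_\epsilon\to-\infty$, and the same argument shows that $\{f=-\infty\}$ fills at least $\frac34$ of $B$. The fraction filled depends continuously on the center of $B$, and it is zero for distant centers. Hence the second case never occurs. The bound on the flat distance follows as in the proof of Theorem \ref{th:main}.
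\end{proof}

\end{document}
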